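\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\X{\mathcal X}
\def\Tr{\mathcal T}
\def\ep{\epsilon}

\begin{document}

\title[Strictly ergodic rigid topological models]{Strictly ergodic rigid topological models for ergodic systems and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37B05, 37A05}
\keywords{topological model, strictly ergodic, uniformly rigid, weakly rigid, zero entropy}

\begin{abstract}
We prove that every non-periodic rigid ergodic system has a strictly ergodic, uniformly rigid model. We also prove that every non-periodic ergodic system of zero entropy has a strictly ergodic model in which all finite tuples of points are forward recurrent. In both cases the hypothesis is necessary, and the model is a topologically weakly mixing homeomorphism of a one-dimensional continuum. As applications, rigidity, mild mixing and the K-property are characterized in terms of topological models.
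\end{abstract}

\maketitle

\section{Introduction}

By a {\em system} $(X,\X,\mu,T)$ we mean an invertible measure preserving transformation of a Lebesgue probability space. By a {\em topological system} $(Y,S)$ we mean a homeomorphism of a compact metric space. The latter is a {\em model} of the former if it carries an invariant Borel probability measure for which the two are isomorphic.

\medskip

Jewett \cite{Jewett} and Krieger \cite{Krieger} proved that every ergodic system has a model which is {\em strictly ergodic}, that is, minimal and uniquely ergodic. Thus strict ergodicity is the exact topological counterpart of ergodicity. This paper concerns the corresponding problem for rigidity.

A system is {\em rigid} along a sequence $n_i\to\infty$ if $\mu(T^{-n_i}E\,\Delta\, E)\to0$ for all $E\in\X$. Topological versions of this notion were introduced by Glasner and Maon \cite{GM}. The strongest is {\em uniform rigidity}: $S^{n_i}\to{\rm id}$ uniformly for some $n_i\to\infty$. The weakest is weak rigidity, which we use in its stronger, one-sided form. Namely, $(Y,S)$ is {\em positively weakly rigid} if for all $y_1,\ldots,y_k\in Y$ and $\delta>0$ there is $n\ge1$ such that $d(S^ny_j,y_j)<\delta$ for $1\le j\le k$.

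\medskip

Donoso and Shao \cite{DS} showed that a non-periodic rigid ergodic system has a uniformly rigid, topologically weakly mixing model. Their theorem provides neither minimality nor unique ergodicity. It leaves open whether the Jewett--Krieger theorem holds within the class of uniformly rigid systems.

For weak rigidity, the general results known to us concern pairs of points. Weiss \cite{Weiss98} gave every non-periodic ergodic system of zero entropy a uniquely ergodic, doubly minimal model. Hochman \cite{Hochman} gave it a model in which all pairs are forward recurrent. One cannot reach all tuples by strengthening double minimality, since King \cite{King} proved that its analogue for four points never holds in an infinite system. See \cite{BDP} for an extension of this obstruction to other groups.

We solve both problems.

\begin{thm}\label{main}
Let $(X,\X,\mu,T)$ be a non-periodic ergodic system.
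\begin{enumerate}
\item It has a strictly ergodic, uniformly rigid model if and only if it is rigid. If it is rigid along $(n_i)$, the model can be chosen uniformly rigid along a subsequence of $(n_i)$.
\item It has a strictly ergodic, positively weakly rigid model if and only if it has zero entropy.
\end{enumerate}
In both cases the model can be chosen to be a topologically weakly mixing homeomorphism of a one-dimensional continuum.
\end{thm}

In general one can neither lower the dimension nor avoid passing to a subsequence (Proposition \ref{sharp}).

\medskip

Our starting point is the method of Lian, Shao and Ye \cite{LSY}, which develops Weiss's proof of the Jewett--Krieger theorem. They take Kakutani--Rokhlin towers with relatively prime column heights and copy, on a small part of each column, a word containing all pairs of names at a fixed distance. This forces topological properties of the limit, and the relatively prime heights allow the new names to be fitted to the earlier ones.

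Their models are inverse limits of subshifts. Ours cannot be, because an infinite subshift has a non-trivial asymptotic pair. We therefore copy names whose letters are points of a finite graph, and we let one name turn slowly into the next. Slowly varying names were used for rigidity by Katznelson and Weiss \cite{KW} and in \cite{DS}. The difficulty is that an average of two names with correct statistics need not have correct statistics, so averaging does not preserve unique ergodicity.

Lemma \ref{tech} overcomes this. It joins any family of periodic names by paths along which the statistics remain correct, and the Lipschitz constant of these paths does not depend on the period. This independence allows arbitrarily slow rigidity. Two other known ideas enter the proof. Interpolating between words by changing few coordinates at a time appears in work of Lindenstrauss \cite{Lin}. Building a homeomorphism of a continuum from periodic approximations is in the spirit of Anosov--Katok \cite{AK} and Handel \cite{Handel}.

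\medskip

We give two applications. The first characterizes rigidity by recurrence in the induced system on probability measures. The second characterizes mild mixing and the K-property by the factors of strictly ergodic models.

\section{Preliminaries}

This section fixes notation and introduces the graphs which serve as alphabets. Intervals of time are intervals of integers.

\subsection{Measurable and topological systems}
An ergodic system is {\em non-periodic} if its measure has no atoms. A topological system $(Y,S)$ is {\em minimal} if all orbits are dense, and {\em uniquely ergodic} if it has only one invariant probability measure. It is {\em topologically weakly mixing} if for all non-empty open sets $U_1,U_2,V_1,V_2$ there is $t\ge1$ with $U_j\cap S^{-t}V_j\ne\emptyset$ for $j=1,2$.

\subsection{Names}
We regard a finite partition as a measurable map with finitely many values. For such a map $F$, the {\em $F$-name of length $n$} of $x$ is the word $(F(T^ix))_{0\le i<n}$. The measure of a set of names is the measure of the set of points having these names. Names of measure zero are discarded.

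The {\em empirical distribution} of a word $(b(i))_{0\le i<n}$ is the average of the point masses at its letters. The distance between two probability measures $\nu,\nu'$ is $\sup_E|\nu(E)-\nu'(E)|$.

\subsection{Kakutani--Rokhlin towers}
Let $(X,\X,\mu,T)$ be non-periodic and ergodic, and let $H\in\N$. There is a set $C$ of positive measure whose first return time takes only the values $H$ and $H+1$; see \cite{Alpern} or \cite[Lemma 5.1]{LSY}. The tower over $C$ covers $X$ modulo a null set, and $\mu(C)\le1/H$.

The sets $T^jC$, $0\le j<H$, are disjoint and have the same property. So, given an integrable function $\varphi\ge0$, we may replace $C$ by one of them and assume that
\begin{equation}\label{base}
\int_C\varphi\,d\mu\le\frac1H\int_X\varphi\,d\mu .
\end{equation}

\subsection{Trees}
Let $A$ be a finite non-empty set of {\em labels}. Start with the real line. For every $k\in\Z$ and $a\in A$, attach at $k$ one end of a segment of length one, and denote its free end by $(k,a)$. The resulting tree, with its path metric $d$, is denoted by $\Tr(A)$.

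Let $\tau$ be the isometry which translates the line by $1$ and sends $(k,a)$ to $(k+1,a)$. Note that $d(u,\tau u)\le3$ for all $u$.

For $s\in[0,1]$, let $[u,v]_s$ be the point of the geodesic from $u$ to $v$ at distance $s\,d(u,v)$ from $u$. The metric of a tree is convex, so
\begin{equation}\label{convex}
d([u,v]_s,[u',v']_{s'})\le\max\{d(u,u'),d(v,v')\}+|s-s'|\,d(u',v').
\end{equation}
The {\em speed} of a sequence $u$ in $\Tr(A)$ is $\sup_i d(u(i),u(i+1))$.

\subsection{Wheels and tracks}
The {\em wheel of period $h$ with labels $A$} is the finite connected graph $R=\Tr(A)/\tau^h$ with the quotient metric. For every wheel, we write $\pi$ for the quotient map and $\tau$ for the induced isometry. Thus $\tau^h={\rm id}$ on $R$. The diameter of $R$ is at most $h+2$.

A sequence $\xi$ in $R$, indexed by an interval, is a {\em $\lambda$-track} if
$$d(\xi(i+1),\tau\xi(i))\le\lambda\quad\text{for all }i.$$
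For a sequence $u$ in $\Tr(A)$ put
$$\hat u(i)=\pi(\tau^iu(i)).$$
If $u$ has speed at most $\lambda$, then $\hat u$ is a $\lambda$-track. Conversely, a track $\xi$ on $[0,n]$ has a {\em lift}. By this we mean a sequence $u$ such that
$$\hat u=\xi,\qquad d(u(0),0)\le h+1,\qquad d(u(i+1),u(i))=d(\xi(i+1),\tau\xi(i)).$$
It is obtained by choosing nearest preimages one after another.

Moving along a geodesic at constant speed shows that, if $t\ge(h+2)/\lambda$, then any two points of $R$ are the ends of a $\lambda$-track on $[0,t]$.

\subsection{Codings}
The following objects take the place of finite partitions.

\begin{de}
Let $0<\lambda\le1$ and $0<\ep\le1/40$. A {\em $(\lambda,\ep)$-coding} is a finite-valued measurable map $f$ from $X$ to a wheel such that
$$d(f(Tx),\tau f(x))\le\lambda/4\ \text{ a.e.}\qquad\text{and}\qquad\mu\{x:f(Tx)\ne\tau f(x)\}<\ep.$$
\end{de}

\section{A technical lemma on interpolation between names}

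In Sections 3--5, $(X,\X,\mu,T)$ is a non-periodic ergodic system. The essential point of the next lemma is that $P$ is chosen before $h'$ and $A$.

\begin{lem}\label{tech}
Let $f:X\to R$ be a $(\lambda,\ep)$-coding and let $\delta>0$. There are $t,Q,P\in\N$ with $Q\mid P$ and $P\ge Q/\ep$, and a set $B$ of $f$-names of length $Q$ of measure greater than $1-\ep$, with the following property.

Let $h'\ge P$ and $M=\lfloor h'/Q\rfloor$. Let $R'$ be a wheel of period $h'$ with labels $A$, and let a word $w_a\in B^{\Z/M\Z}$ be given for each $a\in A\sqcup\{*\}$. Then there is a $P$-Lipschitz map $g:R'\to R$ such that, for every $z\in R'$, the sequence
$$\Gamma_z(i)=g(\tau^iz),\qquad i\in\Z,$$
satisfies:
\begin{enumerate}
\item $\Gamma_z$ is a $\frac34\lambda$-track.
\item The empirical distribution of $(\Gamma_z(i))_{0\le i<P}$ is within $33\ep$ of $f_*\mu$.
\item For all $p,q\in R$ there is $i$ with $0\le i<i+t<P$ such that
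$$d(\Gamma_z(i),p)\le\delta\quad\text{and}\quad d(\Gamma_z(i+t),q)\le\delta.$$
\item If $z=\pi(0,a)$ and $0\le j<M$, then $(\Gamma_z(jQ+i))_{0\le i<Q}$ differs from $w_a(j)$ in at most $11\ep Q$ places.
\item If $P\mid h'$, there is a set $J_z\subset(A\sqcup\{*\})\times\Z/M\Z$ with at most two elements such that $\Gamma_z(nQ)=\Gamma_z(0)$ whenever $P\mid nQ$ and
$$w_a(j+n)=w_a(j)\quad\text{for all }(a,j)\in J_z.$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $h$ be the period of $R$, and let $\Tr$ be the tree covering $R$. We first insert a universal track into the typical names. Then we assemble these names into periodic tracks, and finally we interpolate between the periodic tracks.

\medskip
\noindent{\bf Step 1: The set $B$.}
Put $t=\lceil4(h+2)/\lambda\rceil$. Make a finite list of points of a $\delta$-net in $R$ in which every ordered pair of points of the net occurs consecutively. Join each entry to the next by a $\frac14\lambda$-track of $t$ steps. This gives a $\frac14\lambda$-track $\omega$ on some interval $[0,\ell]$. For all $p,q\in R$ there is $i$ with $d(\omega(i),p)\le\delta$ and $d(\omega(i+t),q)\le\delta$.

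Let $B$ be the set of $f$-names $b$ of length $Q$ such that
\begin{itemize}
\item the empirical distribution of $b$ is within $\ep$ of $f_*\mu$;
\item $b(i+1)\ne\tau b(i)$ for at most $\ep Q$ indices $i$.
\end{itemize}
By the ergodic theorem we can fix a multiple $Q$ of $h$ so large that $B$ has measure greater than $1-\ep$ and
\begin{equation}\label{Qlarge}
\ep Q\ge\ell+2t,\qquad D:=\ep\lambda Q\ge4h+4.
\end{equation}
Put $P=Q\lceil1/\ep\rceil$ and $i_0=\lfloor Q/2\rfloor$.

For $b\in B$, copy $\omega$ on $[i_0+t,i_0+t+\ell]$, and join its ends to $b(i_0)$ and $b(i_0+\ell+2t)$ by $\frac14\lambda$-tracks. Leave the rest of $b$ unchanged. The result is a $\frac14\lambda$-track $b^\circ$ which differs from $b$ in at most $\ep Q$ places.

Let $v_b$ be a lift of $b^\circ$. It moves at most $2\ep Q$ times, each time by at most $\lambda/4$. Hence
\begin{equation}\label{vb}
d(v_b(i),0)\le h+1+D/2,\qquad0\le i<Q.
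\end{equation}

\medskip
\noindent{\bf Step 2: A periodic track for each word.}
Now let $h'$, $A$ and the words $w_a$ be given. Choose $0\le e<h$ with $h\mid h'+e$. Let $\mathcal U$ be the set of sequences $u:\Z\to\Tr$ such that
$$u(i+h')=\tau^eu(i)\quad\text{for all }i.$$
If $u\in\mathcal U$, then $\hat u$ has period $h'$.

The sequence $\rho(i)=ei/h'$, with values on the real line in $\Tr$, belongs to $\mathcal U$. Its speed is at most $h/Q\le\lambda/4$. For $0\le i<Q$ put
$$\psi(i)=\min\Big\{1,\frac{i}{4\ep Q},\frac{Q-1-i}{4\ep Q}\Big\}.$$
For $a\in A\sqcup\{*\}$, define $u_a\in\mathcal U$ by setting $u_a=\rho$ on $[MQ,h')$ and
\begin{equation}\label{ua}
u_a(jQ+i)=[\rho(jQ+i),v_{w_a(j)}(i)]_{\psi(i)},\qquad0\le j<M,\ 0\le i<Q.
\end{equation}
By (\ref{Qlarge}) and (\ref{vb}), the two points in the bracket are within $D$ of each other. Also $u_a=\rho$ at both ends of each interval $[jQ,(j+1)Q)$. So $u_a$ stays within $D$ of $\rho$, and by (\ref{convex}) its speed is at most
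$$\frac\lambda4+\frac D{4\ep Q}=\frac\lambda2.$$

Call the intervals $[jQ,(j+1)Q)$, $0\le j<M$, and their translates by multiples of $h'$, the {\em bricks} of $\hat u_a$. We have $\psi<1$ in at most $8\ep Q+2\le10\ep Q$ places, and $\psi=1$ where $\omega$ was copied. Therefore:
\begin{itemize}
\item[$(\dagger)$] On each brick, $\hat u_a$ contains $\omega$ and differs from the corresponding name $w_a(j)\in B$ in at most $11\ep Q$ places.
\end{itemize}

We need one more sequence. Put $u_+(i)=\tau u_*(i+1)$. Then $u_+\in\mathcal U$ has speed at most $\lambda/2$, and $\hat u_+=\sigma\hat u_*$, where $\sigma$ is the left shift. Moreover
$$d(u_+(i),u_*(i))\le3+\lambda/2\le2D.$$
Property $(\dagger)$ also holds for $\hat u_+$, with the bricks of $\hat u_*$ shifted by one.

\medskip
\noindent{\bf Step 3: The construction of $g$.}
Let
$$\Lambda=\{jP:0\le j<\lfloor h'/P\rfloor\}+h'\Z.$$
The gaps of $\Lambda$ have lengths in $[P,2P)$. For $s\in[0,1]$ and $i\in\Z$ put
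$$\chi_s(i)=\min\Big\{1,\max\Big\{0,\frac{2Ps-{\rm dist}(i,\Lambda)}Q\Big\}\Big\}.$$
Then $\chi_0=0$ and $\chi_1=1$. The function $\chi_s(i)$ has period $h'$ in $i$. It is $1/Q$-Lipschitz in $i$ and $2P/Q$-Lipschitz in $s$.

For $a\in A\sqcup\{+\}$ define $u_{a,s}\in\mathcal U$ by
\begin{equation}\label{mix}
u_{a,s}(i)=[u_*(i),u_a(i)]_{\chi_s(i)}.
\end{equation}
The two points in the bracket are within $2D$ of each other. So $u_{a,s}$ has speed at most $\lambda/2+2D/Q\le3\lambda/4$. Also $u_{a,s}(i)$ is Lipschitz in $s$, with constant at most $4DP/Q\le P$.

Assign the track $\hat u_{+,s}$ to the point $s\in[0,1]$ of the real line in $\Tr(A)$. For $a\in A$, assign $\hat u_{a,s}$ to the point $[0,(0,a)]_s$. All these rules give $\hat u_*$ at $0$, and the first gives $\sigma\hat u_*$ at $1$. Hence the assignment extends to a map $z\mapsto\Gamma_z$ on $\Tr(A)$ with $\Gamma_{\tau z}=\sigma\Gamma_z$.

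Since all these tracks have period $h'$, the map descends to $R'$. Put $g(z)=\Gamma_z(0)$. Then $g(\tau^iz)=\Gamma_z(i)$. The map $g$ is $P$-Lipschitz on each edge, and hence on $R'$.

\medskip
\noindent{\bf Properties of $g$:}
Property (1) follows from the bound on the speed of $u_{a,s}$, and (4) follows from $(\dagger)$.

For (2) and (3), it suffices to examine a track $\hat u_{a,s}$ on an arbitrary interval $W$ of $P$ integers. The turning points of ${\rm dist}(\cdot,\Lambda)$ are at least $P/2$ apart. So $W$ splits into at most three intervals on which this function is monotone. On each of them we have $0<\chi_s<1$ in at most $Q$ places. Thus, apart from at most $3Q$ points, $W$ is a union of at most six intervals on each of which $\hat u_{a,s}$ coincides with $\hat u_*$ or with $\hat u_a$.

Each of these intervals has length at most $h'$. It is therefore covered by complete bricks of the relevant track, apart from at most $3Q$ points. These exceptional points lie in two incomplete bricks and in the remainder of length $h'-MQ<Q$.

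Altogether, complete bricks cover all but at most $21Q\le21\ep P$ points of $W$. Since $21\ep<1$, there is at least one such brick, and $(\dagger)$ gives (3). By $(\dagger)$ and the definition of $B$, the empirical distribution on $W$ is within $21\ep+11\ep+\ep$ of $f_*\mu$. This is (2).

Finally, suppose $P\mid h'$. Then $e=0$, $\rho=0$, $h'=MQ$ and $\Lambda=P\Z$. By (\ref{ua}), for $a\in A\sqcup\{*\}$ the point $u_a(p)$ depends only on $p$ modulo $Q$ and on the letter $w_a(\lfloor p/Q\rfloor)$.

Write $\Gamma_z=\sigma^p\hat u_{a,s}$. Let $J_z$ consist of $(*,\lfloor p/Q\rfloor)$ together with $(a,\lfloor p/Q\rfloor)$ if $a\in A$, or with $(*,\lfloor(p+1)/Q\rfloor)$ if $a=+$. For $n$ as in (5), both points in the bracket of (\ref{mix}), as well as the weight $\chi_s$, are the same at $p$ and at $p+nQ$. Since $h\mid nQ$, we get $\Gamma_z(nQ)=\Gamma_z(0)$.
\end{proof}

The next definition records what one step of the construction must produce.

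\begin{de}
Let $f:X\to R$ be a $(\lambda,\ep)$-coding, $\beta$ a finite partition and $\delta>0$. A {\em $(\beta,\delta)$-refinement} of $f$ consists of a $(\lambda',\ep/2)$-coding $f':X\to R'$, positive integers $t,P,L$ with $P\le L$, and a $P$-Lipschitz map $g:R'\to R$, such that:
\begin{itemize}
\item[(a)] properties (1)--(3) of Lemma \ref{tech} hold for every $z\in R'$;
\item[(b)] $PL\lambda'\le\min\{\delta,\lambda/4\}$;
\item[(c)] outside a set of measure at most $16\ep$, we have $g\circ f'=f$ and $\beta$ is a function of $f'$.
\end{itemize}
\end{de}

Refinements are obtained by copying tracks on a tower. Keep the notation of Lemma \ref{tech}, and put
\begin{equation}\label{eta}
F=(f,\beta),\qquad\eta=\frac{\ep\min\{\delta,\lambda/4\}}{80P}.
\end{equation}
Note that $\eta$ does not depend on $h'$.

Suppose that the labels in $A$ are $F$-names of length $h'$, and that a measurable map $x\mapsto a(x)\in A$ is given. For $i\ge0$, let $E_i$ be the set of $x$ for which at least one of the following fails:
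\begin{itemize}
\item $\Gamma_{\pi(0,a(x))}(i)=f(T^ix)$;
\item the $\beta$-letter of $a(x)$ at position $i$ modulo $h'$ is $\beta(T^ix)$.
\end{itemize}

\begin{lem}\label{copy}
Let $H$ be a multiple of $h'$ and let $L$ be an integer with $P\le L\le\eta H$. If
$$\frac1H\sum_{i=0}^{H-1}\mu(E_i)\le15\ep,$$
then there is $f':X\to R'$ which, together with $t,P,L$ and $g$, is a $(\beta,\delta)$-refinement of $f$.
\end{lem}

\begin{proof}
Put $\lambda'=80/(\ep H)$. Then (b) follows from (\ref{eta}). In particular $\lambda'\le1$, so $\ep H\ge80$. Let $m=\lfloor\ep H/10\rfloor$. Then $1/m\le\lambda'/4$ and $3m/H<\ep/2$.

Take a tower with heights $H$ and $H+1$ whose base $C$ satisfies (\ref{base}) for $\varphi=\sum_{i<H}1_{E_i}$. Let $x\in C$ have return time $H+\kappa$, where $\kappa\in\{0,1\}$. Define a sequence $u_x$ in $\Tr(A)$ on $[0,H+\kappa]$ as follows, with each motion at constant speed:
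\begin{itemize}
\item during $[0,m]$ it moves from $0$ to $(0,a(x))$;
\item it stays there until time $H-2m$;
\item during $[H-2m,H-m]$ it returns to $0$;
\item during $[H-m,H]$ it moves along the line to $-\kappa$, where it then stays.
\end{itemize}
Put $f'(T^ix)=\hat u_x(i)$ for $0\le i<H+\kappa$. This defines a finite-valued measurable map. Since $h'\mid H$, we have
$$\hat u_x(H+\kappa)=\pi(H)=\pi(0)=f'(T^{H+\kappa}x).$$
So the tracks on successive columns fit together.

Each $u_x$ has speed at most $1/m$ and moves at most $3m$ times. As $\mu(C)\le1/H$, the map $f'$ is a $(\lambda',\ep/2)$-coding.

Discard the levels outside $[m,H-2m]$, whose total measure is at most $3m/H$. Discard also the sets $T^i(C\cap E_i)$, $0\le i<H$, whose total measure is at most $15\ep$ by (\ref{base}). At a remaining point $T^ix$ we have $f'(T^ix)=\pi(i,a(x))$. This value determines $a(x)$ and $i$ modulo $h'$, and hence it determines $\beta(T^ix)$. Its image under $g$ is $\Gamma_{\pi(0,a(x))}(i)=f(T^ix)$. This proves (c).
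\end{proof}

\section{Proof of Theorem \ref{main}-(1)}

We first use rigidity to construct a refinement in which $L$ is the period of the new wheel. Then we pass to an inverse limit.

\begin{prop}\label{rigidstep}
Suppose that the system is rigid along $(n_i)$. For every $\beta$ and $\delta$, every $(\lambda,\ep)$-coding $f$ has a $(\beta,\delta)$-refinement in which $L$ equals the period of $R'$ and is an arbitrarily large term of $(n_i)$.
\end{prop}

\begin{proof}
Take $t,Q,P,B$ from Lemma \ref{tech} and $F,\eta$ from (\ref{eta}). Put $r=\lceil1/\eta\rceil$. Every sufficiently large term $h'$ of $(n_i)$ satisfies $h'\ge P$ and
\begin{equation}\label{rig}
\mu\{F\circ T^{h'}\ne F\}\le\ep/r.
\end{equation}
Fix such an $h'$, and put $L=h'$ and $H=rh'$. Then $P\le L\le\eta H$.

Let $A$ be the set of all $F$-names of length $h'$, and let $a(x)$ be the name of $x$. Fix $b_0\in B$. For $0\le j<M$, let $w_a(j)$ be the $f$-part of $a$ on $[jQ,(j+1)Q)$ if this belongs to $B$, and let it be $b_0$ otherwise. Choose $w_*$ arbitrarily, and take $g$ from Lemma \ref{tech}.

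For each $j$, the $f$-name of length $Q$ of $T^{jQ}x$ belongs to $B$ for all $x$ outside a set of measure less than $\ep$. Hence Lemma \ref{tech}(4) gives
$$\frac1{h'}\sum_{i=0}^{h'-1}\mu(E_i)\le\ep+11\ep+\frac Q{h'}\le13\ep.$$
For $0\le i<h'$ and $0\le j<r$, the periodicity of the tracks $\Gamma_z$ and (\ref{rig}) give
$$\mu(E_{i+jh'})\le\mu(E_i)+\mu\{F\circ T^{i+jh'}\ne F\circ T^i\}\le\mu(E_i)+\ep.$$
So Lemma \ref{copy} applies.
\end{proof}

Fix an increasing sequence $(\beta_n)$ of finite partitions which generates $\X$. Let $R_1$ be a wheel of period one, and let $f_1:X\to R_1$ be constant. It is a $(\lambda_1,\ep_1)$-coding with $\lambda_1=1$ and $\ep_1=1/40$.

Suppose that successive refinements can be chosen as follows. Given the $(\lambda_n,\ep_n)$-coding $f_n:X\to R_n$, put
$$\delta_n=\frac{2^{-n}}{P_1\cdots P_{n-1}}$$
and take a $(\beta_n,\delta_n)$-refinement of $f_n$. It consists of a $(\lambda_{n+1},\ep_{n+1})$-coding $f_{n+1}:X\to R_{n+1}$, where $\ep_{n+1}=\ep_n/2$, integers $t_n,P_n,L_n$, and a map $g_n:R_{n+1}\to R_n$. Let
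$$Y=\Big\{y\in\prod_{n\ge1}R_n:\ y_n=g_n(y_{n+1})\text{ for all }n\Big\},$$
with the metric $d_Y(y,y')=\sum_n2^{-n}\min\{1,d(y_n,y'_n)\}$.

\begin{lem}\label{limit}
The space $Y$ is a one-dimensional continuum. It has a homeomorphism $S$ such that $(Y,S)$ is a strictly ergodic, topologically weakly mixing model of $(X,\X,\mu,T)$, and
\begin{equation}\label{follow}
d\big((S^iy)_n,\,g_n(\tau^iy_{n+1})\big)\le\delta_n\qquad(y\in Y,\ n\ge1,\ 0\le i\le L_n).
\end{equation}
\end{lem}

\begin{proof}
Since $g_j$ is $P_j$-Lipschitz, for $y,y'\in Y$ and $c\ge0$ we have
\begin{equation}\label{metric}
d(y_n,y'_n)\le c\,\delta_n\quad\Longrightarrow\quad d_Y(y,y')\le(c+1)2^{-n}.
\end{equation}

\medskip
\noindent{\bf The homeomorphism $S$.}
For $p,p'\in R_n$, write $p\to p'$ if $d(p',\tau p)\le\lambda_n$. If $p\to p'$ in $R_{n+1}$, then (b) and Lemma \ref{tech}(1) give
$$d(g_np',\tau g_np)\le d(g_np',g_n\tau p)+d(g_n\tau p,\tau g_np)\le\tfrac14\lambda_n+\tfrac34\lambda_n.$$
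Thus $g_n$ preserves the relation $\to$.

Let $G\subset Y\times Y$ be the closed set of pairs $(y,y')$ with $y_n\to y'_n$ for all $n$. For fixed $y$, the non-empty compact sets $\{p'\in R_n:y_n\to p'\}$ form an inverse system. So there is $y'$ with $(y,y')\in G$. If also $(y,y'')\in G$, then
$$d(y'_n,y''_n)\le2P_n\lambda_{n+1}\le2\delta_n\quad\text{for all }n,$$
and $y'=y''$ by (\ref{metric}). In the same way, every $y'$ has exactly one predecessor. Hence $G$ is the graph of a homeomorphism $S$.

Since $\tau$ is an isometry, $d((S^iy)_{n+1},\tau^iy_{n+1})\le i\lambda_{n+1}$ for $i\ge0$. Applying $g_n$ and using (b), we obtain (\ref{follow}).

\medskip
\noindent{\bf Minimality and weak mixing.}
Let $y,y',y''\in Y$. Apply Lemma \ref{tech}(3) to $z=y_{n+1}$, $p=y'_n$ and $q=y''_n$. By (\ref{follow}) and (\ref{metric}), there is $i$ such that
$$d_Y(S^iy,y')\le3\cdot2^{-n},\qquad d_Y(S^{i+t_n}y,y'')\le3\cdot2^{-n}.$$
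So every orbit is dense. Moreover, any two non-empty open sets $U,V$ satisfy $U\cap S^{-t_n}V\ne\emptyset$ for all large $n$. This implies weak mixing.

\medskip
\noindent{\bf Unique ergodicity.}
Let $\phi\in C(Y)$ be a $1$-Lipschitz function of a single coordinate $y_j$, with $|\phi|\le1$. Such functions span a dense subspace of $C(Y)$. For $n\ge j$, composition with the bonding maps gives $\phi(y)=\phi_n(y_n)$, where $|\phi_n|\le1$ and $\phi_n$ is $P_1\cdots P_{n-1}$-Lipschitz on $R_n$. By (\ref{follow}) and Lemma \ref{tech}(2),
$$\Big|\frac1{P_n}\sum_{i=0}^{P_n-1}\phi(S^iy)-\int\phi_n\circ f_n\,d\mu\Big|\le2^{-n}+66\ep_n\qquad\text{for all }y\in Y.$$
The right side tends to zero. Hence all invariant probability measures give $\phi$ the same integral, and so there is only one such measure $\nu$.

\medskip
\noindent{\bf The isomorphism.}
By (c) and the Borel--Cantelli lemma, almost every $x$ satisfies $g_n(f_{n+1}(x))=f_n(x)$ for all large $n$. Let $\Phi(x)$ be the unique point of $Y$ with $\Phi(x)_n=f_n(x)$ for all large $n$. The map $\Phi$ is measurable.

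For almost every $x$ we have $\Phi(x)_n\to\Phi(Tx)_n$ for all large $n$, and hence for all $n$. Thus $\Phi\circ T=S\circ\Phi$, and so $\Phi_*\mu=\nu$.

By (c), $\beta_n$ is a function of $\Phi(x)_{n+1}$ outside a set of measure at most $16\sum_{j\ge n}\ep_j$. This bound tends to zero, and the $\beta_n$ increase to $\X$. Therefore $\Phi$ generates $\X$ modulo null sets, and it is an isomorphism.

\medskip
Finally, an inverse limit of finite connected graphs is a continuum of dimension at most one. Since $\nu$ has no atoms, $Y$ is not a point, so its dimension is one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-(1)]
Suppose the system is rigid along $(n_i)$. Choose all the refinements by Proposition \ref{rigidstep}, in such a way that $(L_n)$ is a subsequence of $(n_i)$. Let $(Y,S)$ be given by Lemma \ref{limit}. Since $\tau^{L_n}$ is the identity on $R_{n+1}$, (\ref{follow}) and (\ref{metric}) yield
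$$d_Y(S^{L_n}y,y)\le2^{1-n}\qquad\text{for all }y\in Y.$$
So $(Y,S)$ is the required model.

Conversely, suppose $S^{n_i}\to{\rm id}$ uniformly in some model. Then $\phi\circ S^{n_i}\to\phi$ in $L^2$ for all continuous $\phi$, and hence for all $\phi\in L^2$. So the system is rigid.
\end{proof}

\section{Proof of Theorem \ref{main}-(2)}

Without rigidity, a name cannot be repeated many times along a column. So we take $H=h'$ and look for returns within a small fraction of one period. As in \cite{Weiss98,Hochman}, zero entropy is used to bound the number of column names. The returns are then created by a small random change of these names.

\begin{lem}\label{random}
Let $B$ be a finite non-empty set, let $\ep,\eta\in(0,1)$ and let $K,q\in\N$. There is $\gamma>0$ such that the following holds for all large $M$. Given words in $B^{\Z/M\Z}$ indexed by a set $I$ with $|I|\le2e^{\gamma M}$, one can change each of them in at most $2\ep M$ places so that the resulting words $(w_a)_{a\in I}$ have this property: for every $J\subset I\times\Z/M\Z$ with $1\le|J|\le K$, there is a multiple $n$ of $q$ with $0<n\le\eta M$ and
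$$w_a(j+n)=w_a(j)\qquad\text{for all }(a,j)\in J.$$
\end{lem}

\begin{proof}
Independently at each position of each word, with probability $\ep$, replace the letter by a uniformly random element of $B$. By Hoeffding's inequality, a given word is changed in more than $2\ep M$ places with probability at most $e^{-2\ep^2M}$.

Fix $J$ and a map $\theta:J\to B$. For each $n$, the event
\begin{equation}\label{event}
w_a(j+n)=\theta(a,j)\qquad\text{for all }(a,j)\in J
\end{equation}
has probability at least $p=(\ep/|B|)^K$.

There are $\lfloor\eta M/q\rfloor$ admissible values of $n$, and they are distinct modulo $M$. A given translate of $J$ in the second coordinate meets the translate by $n$ for at most $K^2$ residues $n$. So we can select at least $\lfloor\eta M/q\rfloor/K^2$ admissible values with pairwise disjoint translates. Their events (\ref{event}) are independent. Hence the probability that none of them occurs is at most $\exp(-p\lfloor\eta M/q\rfloor/K^2)$.

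There are at most $(2e^{\gamma M}M|B|)^K$ pairs $(J,\theta)$. Choose
$$0<\gamma<\min\{2\ep^2,\ p\eta/(qK^3)\}.$$
For large $M$, a union bound shows that with positive probability no word is changed in more than $2\ep M$ places, and every pair $(J,\theta)$ has an admissible $n$ satisfying (\ref{event}). Fix such an outcome, and take $\theta(a,j)=w_a(j)$.
\end{proof}

\begin{prop}\label{zerostep}
Suppose that the system has zero entropy, and let $k\in\N$. For every $\beta$ and $\delta$, every $(\lambda,\ep)$-coding $f$ has a $(\beta,\delta)$-refinement such that for all $z_1,\ldots,z_k\in R'$ there is $1\le i\le L$ with
$$g(\tau^iz_j)=g(z_j),\qquad1\le j\le k.$$
\end{prop}

\begin{proof}
Take $t,Q,P,B$ from Lemma \ref{tech} and $F,\eta$ from (\ref{eta}). Let $\gamma$ be given by Lemma \ref{random} for $K=2k$ and $q=P/Q$.

Let $h'$ be a large multiple of $P$, and put $M=h'/Q$, $H=h'$ and $L=\lfloor\eta h'\rfloor$. We may assume that $L\ge P$ and that Lemma \ref{random} applies to $M$. By the Shannon--McMillan theorem, we may also assume that there is a set $A$ of $F$-names of length $h'$ which has measure greater than $1-\ep$ and satisfies $|A|\le e^{\gamma M}$. Let $a(x)$ be the name of $x$ if this belongs to $A$, and a fixed element of $A$ otherwise.

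Define words indexed by $A\sqcup\{*\}$ as in the proof of Proposition \ref{rigidstep}. Change them according to Lemma \ref{random}, and apply Lemma \ref{tech} to the changed words $w_a$. Then
$$\frac1H\sum_{i=0}^{H-1}\mu(E_i)\le\ep+\ep+2\ep+11\ep=15\ep.$$
The four terms account, in order, for names outside $A$, blocks outside $B$, changed letters, and the error in Lemma \ref{tech}(4). So Lemma \ref{copy} gives a refinement.

Given $z_1,\ldots,z_k\in R'$, let $J=J_{z_1}\cup\cdots\cup J_{z_k}$, and take $n$ from Lemma \ref{random}. Then $i=nQ$ is a multiple of $P$ with $1\le i\le L$. The conclusion follows from Lemma \ref{tech}(5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-(2)]
Suppose the system has zero entropy. Choose the $n$-th refinement by Proposition \ref{zerostep} with $k=n$, and let $(Y,S)$ be given by Lemma \ref{limit}.

Let $y^1,\ldots,y^k\in Y$ and $n\ge k$. There is $1\le i\le L_n$ with $g_n(\tau^iy^j_{n+1})=y^j_n$ for all $j$. By (\ref{follow}) and (\ref{metric}),
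$$d_Y(S^iy^j,y^j)\le2^{1-n},\qquad1\le j\le k.$$
Hence $(Y,S)$ is positively weakly rigid.

For the converse we use the theorem of Blanchard, Host and Ruette \cite{BHR}: a system of positive topological entropy has points $y\ne y'$ with $d(S^ny,S^ny')\to0$ as $n\to+\infty$. Such a pair is not forward recurrent. So a positively weakly rigid system has zero topological entropy. By the variational principle, all its invariant measures have zero entropy.
\end{proof}

\section{Applications}

For a topological system $(Y,S)$, let $M(Y)$ be the space of Borel probability measures on $Y$ with the weak$^*$ topology, and let $S_M$ be the induced homeomorphism. In \cite{LSY}, topological models were used to study the minimal points of $S_M$. Our first application concerns its recurrent points.

\begin{thm}
For a non-periodic ergodic system the following are equivalent:
\begin{enumerate}
\item it is rigid;
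\item it has a strictly ergodic model $(Y,S)$ such that every point of $(M(Y),S_M)$ is forward recurrent;
\item it has some model with this recurrence property.
\end{enumerate}
\end{thm}

\begin{proof}
If $S^{n_i}\to{\rm id}$ uniformly, then $S_M^{n_i}\to{\rm id}$ pointwise. So (1) implies (2) by Theorem \ref{main}, and clearly (2) implies (3).

Assume (3), and let $\nu$ be the measure of the model. Take a bounded, positive, injective Borel function $\phi$ on $Y$ with $\int\phi\,d\nu=1$. Since the measure $\phi\,d\nu$ is recurrent, there are $n_i\to\infty$ such that $\phi\circ S^{-n_i}\to\phi$ weakly in $L^2(\nu)$. The norms are equal, so the convergence is strong. The same convergence then holds for every continuous function of $\phi$. These functions are dense in $L^2(\nu)$, so the system is rigid.
\end{proof}

Recall that a system is {\em mildly mixing} if it has no non-trivial rigid factor, and is a {\em K-system} if it has no non-trivial factor of zero entropy. The second application shows that strictly ergodic models detect both properties.

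We use Weiss's relative Jewett--Krieger theorem \cite{Weiss85}. It says that, given a factor of an ergodic system and a uniquely ergodic model of this factor, there is a uniquely ergodic model of the whole system in which the factor map is continuous.

\begin{thm}
An ergodic system is mildly mixing if and only if none of its strictly ergodic models has a non-trivial uniformly rigid topological factor. It is a K-system if and only if none of them has a non-trivial positively weakly rigid topological factor.
\end{thm}

\begin{proof}
On a topological factor of a strictly ergodic model, the image measure has full support. So a non-trivial topological factor is a non-trivial measurable factor. As shown in Sections 4 and 5, it is rigid in the first case and has zero entropy in the second.

Conversely, suppose there is a non-trivial rigid factor, or a non-trivial factor of zero entropy. It has a strictly ergodic model of the corresponding kind. This is Theorem \ref{main} if the factor is non-periodic, and otherwise a finite orbit will do. Apply Weiss's theorem and restrict to the support of the invariant measure.
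\end{proof}

We end by showing that Theorem \ref{main} is sharp in two respects.

\begin{prop}\label{sharp}
\begin{enumerate}
\item If an ergodic system has a zero-dimensional, positively weakly rigid model, then it has discrete spectrum consisting of roots of unity.
\item There is a weakly mixing system which is rigid along a sequence along which none of its models is uniformly rigid.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Each clopen set generates a subshift factor, which is again positively weakly rigid. An infinite subshift has two distinct points which agree on all positive coordinates, and this pair is not forward recurrent. So the factor is finite. Hence every clopen set is periodic, and the assertion follows.

(2) Griesmer \cite{Griesmer} constructed a sequence of integers $(s_i)$ along which some weakly mixing system is rigid, and such that every translate of $\{s_i\}$ is a set of measurable recurrence. (The signs of the $s_i$ do not affect rigidity or uniform rigidity.) By weak mixing, $\{s_i\}$ has density zero. So we can choose $c\ne0$ with $s_i+c\ne0$ for all $i$.

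Suppose $S^{s_i}\to{\rm id}$ uniformly in some model, and let $y$ be a non-periodic point in the support of its measure. Since $S^{s_i+c}\to S^c$ uniformly, $y$ has a neighborhood $U$ such that $U\cap S^{s_i+c}U=\emptyset$ for all large $i$. After shrinking $U$, this holds for all $i$. But $U$ has positive measure and $\{s_i+c\}$ is a set of recurrence, which is a contradiction.
\end{proof}

\end{document}
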